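\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\TEQ}{\mathrm{TEQ}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\pspace}{\mathrm{PSPACE}}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\title{Clones and the Search for a Winner\\ in the Tournament Equilibrium Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tournament equilibrium set (TEQ) is a classic voting rule based on
majority comparisons. Recognizing its winners is $\pspace$-complete, but in
the known hard instances it is easy to name \emph{some} winner. In this paper
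we settle the complexity of this search problem: finding any TEQ winner is
$\pspace$-hard. Moreover, for every $\varepsilon>0$, unless $\p=\pspace$, no
polynomial-time algorithm can produce a list of $m^{1-\varepsilon}$ of the $m$
candidates that contains a winner. The latter task remains $\np$-hard for a
fixed number of voters. We also show that it is $\pspace$-complete to decide
whether a tournament has a unique minimal retentive set. All results follow
from one construction, which embeds arbitrary tournaments as clone sets and
weakens one clone in each set.
\end{abstract}

\section{Introduction}\label{sec:intro}

A group that compares alternatives by majority vote may find that each
alternative loses to some other one. \emph{Tournament solutions} are voting
rules designed for this situation (see~\cite{handbook} for an overview). Such
a rule usually returns several tied winners, and so it gives rise to two
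computational problems. A candidate wants to know whether she is among the
winners, whereas the group, which has to act, only needs to find one winner.
These problems can be very different. For instance, recognizing the members of
the Banks set~\cite{banks} is $\np$-complete~\cite{woeginger}, yet Hudry
observed that a greedy algorithm always finds one of them~\cite{hudry}. Thus,
the Banks set becomes tractable if ties are broken suitably.

Schwartz~\cite{schwartz} proposed a refinement of the Banks set, the
\emph{tournament equilibrium set} (TEQ). It is defined recursively, as the
union of all minimal \emph{retentive} sets of candidates. Schwartz conjectured
that there is always exactly one such set; this was disproved by Brandt et
al.~\cite{counter}, and Brandt and Seedig~\cite{order24} gave a counterexample
with $24$ candidates. Recognizing TEQ winners was shown to be $\np$-hard by
Brandt et al.~\cite{bfhm}, and Bachmeier et al.~\cite{bachmeier} extended this
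to a fixed number of voters. Very recently, Dickey and Terzoglou~\cite{dt}
proved that the problem is $\pspace$-complete. None of these results applies
to the search problem. Indeed, Dickey and Terzoglou show that a winner can be
found in quadratic time whenever some candidate loses to at most four others,
and that this covers their hard instances. To the best of our knowledge, it
has remained open whether TEQ, like the Banks set, admits an efficient way of
breaking ties.

We approach this question through \emph{clones}, i.e., candidates that all
voters rank next to each other~\cite{tideman}. Elkind, Faliszewski and
Slinko~\cite{efs} showed that every clone structure is built by repeatedly
\emph{embedding} one structure in place of a single candidate of another, and
that profiles can be embedded in this way without adding voters. For TEQ,
embeddings are well behaved: the winners can be determined separately inside
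and outside a clone set~\cite{lll}, and this has been used to speed up their
computation~\cite{bbs}. We use embeddings to the opposite effect. We embed a
hard instance as a clone set, and then let one designated clone lose a few
additional comparisons. If this clone is not a winner of the embedded
instance, the recursion never reaches it. If it is a winner, it moves the
whole tournament equilibrium set to another part of the election.

Our goal in this paper is to turn this observation into a general tool (we
show how to combine any number of instances into one tournament whose minimal
retentive sets mark exactly the negative instances), to settle the search
problem (we show that it is as hard as recognition, and hence
$\pspace$-hard), and to see if it helps to ask only for a shortlist that
contains a winner, or to bound the number of voters (in both cases the problem
stays intractable). Along the way we find the complexity of recognizing
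counterexamples to Schwartz's conjecture. Apart from embeddings, our
construction borrows two ingredients: a tournament from~\cite{counter}, and a
way of joining two tournaments from~\cite{order24} (see also~\cite{bhs}). The
main text explains the construction; most proofs are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

A \emph{tournament} $T$ on a finite set of candidates specifies, for every two
distinct candidates, which one \emph{beats} the other. We identify $T$ with
its set of candidates, and subsets of $T$ with the subtournaments that they
induce. A set $X$ beats a set $Y$ if each member of $X$ beats each member of
$Y$. A set is \emph{transitive} if it contains no cycle. For $a\in S\subseteq
T$, we write $D_S(a)$ for the set of members of $S$ that beat $a$. A
\emph{profile} is a list of linear orders of the candidates, one for each
voter. It \emph{induces} $T$ if $a$ beats $b$ exactly when most voters rank
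$a$ above $b$. Every tournament is induced by some profile~\cite{mcgarvey}.

\begin{definition}[\cite{schwartz}]\label{def:teq}
Set $\TEQ(\emptyset)=\emptyset$, and let $S$ be a nonempty tournament. A
nonempty set $R\subseteq S$ is \emph{retentive in $S$} if
$\TEQ(D_S(a))\subseteq R$ for each $a\in R$. The set $\TEQ(S)$ is the union of
all inclusion-minimal retentive sets in $S$; its members are the
\emph{winners} of $S$.
\end{definition}

We say that $a$ \emph{points to} $b$ in $S$ if $b\in\TEQ(D_S(a))$. The minimal
retentive sets are the strongly connected components of this relation that
have no outgoing arcs. In particular, $\TEQ(S)$ is retentive, and a minimal
retentive set that meets a retentive set is contained in it.

\begin{example}
If $a$ beats all other candidates, then $a$ is the only winner. The profile
$a\succ b\succ c$, $b\succ c\succ a$, $c\succ a\succ b$ induces a cyclic
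triangle. There, each candidate points to the one that beats it, and so all
three candidates are winners.
\end{example}

The following two facts are folklore.

\begin{proposition}\label{pro:basic}
(1) If $R$ is retentive in $S$ and $z\in S\setminus R$, then some member of
$R$ beats $z$. (2) If $E\subseteq S$ is nonempty and beats $S\setminus E$,
then $\TEQ(S)=\TEQ(E)$.
\end{proposition}

An \emph{instance} is a pair $(G,u)$, where $G$ is a tournament and $u\in G$
is beaten by at least one candidate. It is \emph{positive} if $u\in\TEQ(G)$
and \emph{negative} otherwise. (If $u$ is unbeaten, it is a winner, and we can
use a cyclic triangle instead.) We write $(G_0,u_0)$ for the negative instance
with two candidates. We rely on the following results.

\begin{theorem}\label{thm:known}
Deciding if an instance is positive is (1) $\pspace$-complete~\cite{dt}, and
(2) $\np$-hard even if the tournament is given by a profile with $k$ voters,
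for some fixed odd $k$~\cite{bachmeier}.
\end{theorem}

\section{Leaky Clone Sets}\label{sec:leaky}

A set $G\subseteq T$ is a \emph{clone set} of $T$ if every candidate outside
$G$ beats either all of $G$ or none of it. A set that each voter ranks
consecutively has this property in the induced tournament. To \emph{embed} a
tournament $G$ at a candidate $v$ of a tournament $H$, we replace $v$ with a
clone set that is a copy of $G$, and whose members compare to the other
candidates as $v$ did. We need a variant in which one clone may be weaker than
the rest.

\begin{definition}\label{def:leaky}
Let $(G,u)$ be an instance with $G\subseteq T$. We say that $(G,u)$ is a
\emph{leaky clone set} of $T$ if every candidate in $T\setminus G$ beats
either all of $G$, or none of $G$, or only the member $u$ of $G$.
\end{definition}

\begin{example}
In the cyclic triangle where $a$ beats $v$, $v$ beats $b$ and $b$ beats $a$,
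embed at $v$ the tournament $G=\{x,u\}$ in which $x$ beats $u$. Then let $b$
beat $u$. Now $(G,u)$ is a leaky clone set. The winners are $a$, $x$ and $b$,
just as they were before we weakened $u$.
\end{example}

The next proposition adapts the composition consistency of TEQ~\cite{lll} to
this setting. Its last part says that weakening a losing clone cannot turn it
into a winner, even though TEQ is not monotone.

\begin{proposition}\label{pro:leaky}
Let $(G,u)$ be a leaky clone set of $T$, let $W\subseteq T$, and let $w\in
W\cap (G\setminus\{u\})$.
\begin{enumerate}
\item[(1)] If $D_W(w)\not\subseteq G$, then
$\TEQ(D_W(w))=\TEQ(D_W(w)\setminus G)$.
\item[(2)] If $G\subseteq W$ and $D_W(w)\subseteq G$, then $\TEQ(W)=\TEQ(G)$.
\item[(3)] If $G\subseteq W$ and $(G,u)$ is negative, then $u\notin\TEQ(W)$.
\end{enumerate}
\end{proposition}

\section{Selecting Retentive Sets by Cloning}\label{sec:select}

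We now build a tournament that consists of many \emph{boxes}, one for each
given instance. Each box will keep the recursion inside itself unless one of
its weakened clones is reached. For this, the box must be able to answer every
challenge from the outside, which is what the following definition ensures.

\begin{definition}\label{def:guarded}
Let $Y$ be a tournament whose candidates have colors $0$ and $1$, and let
$h\in\{0,1\}$. We say that $Y$ is \emph{$h$-guarded} if for each transitive
set $Z\subseteq Y$ of candidates of color $h$, including $Z=\emptyset$, some
member of $Y$ of color $1-h$ beats all of $Z$. It is \emph{guarded} if it is
both $0$-guarded and $1$-guarded.
\end{definition}

Brandt et al.~\cite{counter} proved that guarded tournaments exist; we recall
their argument in the appendix. Fix a guarded tournament $X$. Let $H$ be
obtained by embedding three copies $X_0,X_1,X_2$ of $X$ in a cyclic triangle,
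so that $X_t$ beats $X_{t+1}$ (indices are taken modulo $3$). The size of $H$
is an absolute constant.

\begin{proposition}\label{pro:guarded}
(1) A guarded tournament exists. (2) The tournament $H$ is guarded. (3) If $Y$
is $h$-guarded and $v\in Y$ has color $h$, then $D_Y(v)$ is $h$-guarded.
\end{proposition}

\noindent\textbf{The Construction.}\quad
Let $(G_1,u_1),\dots,(G_L,u_L)$ be instances, $L\ge2$. The \emph{box} $B_i$ is
obtained from $H$ by embedding a copy $G_{i,v}$ of $G_i$ at each $v\in H$. The
members of $G_{i,v}$ \emph{lie over} $v$ and inherit its color. The copy
$u_{i,v}$ of $u_i$ is called a \emph{signal}, and all other candidates are
\emph{regular}. We write $B_i^\circ$ for the set of regular members of $B_i$,
and we call the box positive or negative according to its instance.

The \emph{join} of the instances is the tournament $T=B_1\cup\dots\cup B_L$
in which $a\in B_i$ and $b\in B_j$, $i<j$, are compared as follows.
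\begin{description}
\item[J1.] If exactly one of $a$ and $b$ is a signal, then the regular one
beats the signal.
\item[J2.] Otherwise, $a$ beats $b$ if their colors differ, and $b$ beats $a$
if their colors agree.
\end{description}
For two boxes, J2 is the pattern used in~\cite{order24}. The join has
$|H|\sum_i|G_i|$ candidates and can be computed in polynomial time.

Let $O_i^h$ be the set of regular candidates that either have color $h$ and
lie in a box after $B_i$, or have color $1-h$ and lie in a box before $B_i$.
The sets $O_i^0$ and $O_i^1$ are nonempty and partition the regular candidates
outside $B_i$. Each member of $O_i^h$ beats the members of $B_i^\circ$ of
color $h$, loses to those of color $1-h$, and beats all signals of $B_i$.
Signals from other boxes lose to all of $B_i^\circ$. Hence each
$(G_{i,v},u_{i,v})$ is a leaky clone set of $T$, and for a regular candidate
$w\in G_{i,v}$ of color $h$ we have
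\begin{equation}\label{eq:dom}
D_T(w)\setminus G_{i,v}\;=\;O_i^h\;\cup\bigcup_{v'\in D_H(v)}G_{i,v'} .
\end{equation}

Thus, a regular candidate sees the rest of the tournament as one block of
clones, $O_i^h$, and the guards of $H$ keep this block from winning. A signal,
in contrast, sees all regular candidates of all other boxes. The next three
propositions show what this means for negative and for positive boxes.

\begin{proposition}\label{pro:closed}
If $B_j$ is negative, then $B_j^\circ$ is retentive in every set $S$ with
$B_j^\circ\subseteq S\subseteq T$.
\end{proposition}

\begin{proposition}\label{pro:one}
If $B_j$ is negative, then any two subsets of $B_j^\circ$ that are retentive
in $T$ intersect.
\end{proposition}

\begin{proposition}\label{pro:open}
If $B_i$ is positive, then each member of $B_i^\circ$ points in $T$ to a
signal of $B_i$.
\end{proposition}

We can now describe the minimal retentive sets of the join.

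\begin{theorem}\label{thm:select}
Suppose that at least one of the instances is negative. Then the join $T$ has
exactly one minimal retentive set in each negative box, and it has no other
minimal retentive sets.
\end{theorem}

\begin{proof}
Let $B_j$ be a negative box. By Propositions~\ref{pro:closed}
and~\ref{pro:one}, the set $B_j^\circ$ is retentive and contains exactly one
minimal retentive set.

Let $R$ be any minimal retentive set in $T$, and suppose that it meets a
positive box $B_i$. By Proposition~\ref{pro:open}, it contains a signal $u$ of
$B_i$. By J1 we have $B_j^\circ\subseteq D_T(u)$, so $B_j^\circ$ is retentive
in $D_T(u)$ by Proposition~\ref{pro:closed}. Hence $B_j^\circ$ contains a
winner of $D_T(u)$, and this winner belongs to $R$. But then $R\subseteq
B_j^\circ$, a contradiction.

Thus, $R$ meets only negative boxes. By Proposition~\ref{pro:leaky}(3) it
contains none of their signals. Therefore it meets $B_{j'}^\circ$ for some
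negative box $B_{j'}$, and so it is contained in $B_{j'}^\circ$.
\end{proof}

Joining $L$ copies of $(G_0,u_0)$ shows how far Schwartz's conjecture is from
being true.

\begin{corollary}
There are arbitrarily large tournaments with $m$ candidates and $\Omega(m)$
minimal retentive sets.
\end{corollary}

\section{Finding Winners}\label{sec:find}

By Theorem~\ref{thm:select}, any winner of a join identifies a negative
instance, provided that there is one. To exploit this, we first show that
instances can be negated.

\begin{proposition}\label{pro:negate}
Given an instance $(G,u)$, one can compute in polynomial time an instance
$(G',u')$ that is positive if and only if $(G,u)$ is negative.
\end{proposition}

\begin{theorem}\label{thm:find}
Deciding if an instance is positive reduces in polynomial time to finding an
arbitrary winner of a single tournament. Consequently, finding a TEQ winner is
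$\pspace$-hard, even in tournaments that have a unique minimal retentive set.
\end{theorem}

\begin{proof}
Join $(G,u)$ with the instance $(G',u')$ from Proposition~\ref{pro:negate}.
Exactly one of the two is negative. By Theorem~\ref{thm:select}, the join has
a unique minimal retentive set, which lies in $B_2$ if $(G,u)$ is positive and
in $B_1$ otherwise. It remains to apply Theorem~\ref{thm:known}(1).
\end{proof}

This bound is tight, since we can find a winner in polynomial space by testing
each candidate. It also follows that \emph{every} voting rule that selects a
nonempty subset of TEQ is $\pspace$-hard to evaluate. Next, we consider the
property that Schwartz conjectured to hold for all tournaments.

\begin{theorem}\label{thm:unique}
It is $\pspace$-complete to decide if a given tournament has a unique minimal
retentive set.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:known}(1), we can compute in polynomial space which
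candidates point to which, and so the problem is in $\pspace$. For hardness,
note that the join of $(G,u)$ and $(G_0,u_0)$ has one minimal retentive set if
$(G,u)$ is positive, and two otherwise.
\end{proof}

\noindent\textbf{Shortlists.}\quad
One may hope at least to narrow down the field. We call a set of candidates a
\emph{shortlist} if it contains at least one winner. A shortlist of at most
$(m+1)/2$ of the $m$ candidates is easy to find: by
Proposition~\ref{pro:basic}(1), we can take a candidate with the fewest losses
together with all candidates that beat it. It turns out that the exponent of
$m$ in this bound cannot be improved.

\begin{theorem}\label{thm:list}
Let $0<\varepsilon<1$. Unless $\p=\pspace$, there is no polynomial-time
algorithm that, given a tournament with $m$ candidates, outputs a shortlist of
size at most $m^{1-\varepsilon}$.
\end{theorem}

The idea of the proof is to join so many instances that the shortlist has to
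miss half of the boxes. We can then discard half of any long list of formulas
without losing all true ones. Techniques from the study of selective sets turn
this ability into a decision procedure.

\section{Elections with Few Voters}\label{sec:voters}

Embedding one profile in another does not require additional
voters~\cite{efs}. The comparisons between boxes do require some, but their
number does not depend on the number of boxes.

\begin{proposition}\label{pro:voters}
For each odd $k$ there is an odd $k'$ such that, given $k$-voter profiles for
$G_1,\dots,G_L$, one can compute in polynomial time a $k'$-voter profile for
the join. The same holds for the passage from $G$ to $G'$ in
Proposition~\ref{pro:negate}.
\end{proposition}

\begin{theorem}\label{thm:voters}
There is an odd $k$ such that the following holds for all $0<\varepsilon<1$.
Unless $\p=\np$, there is no polynomial-time algorithm that, given a $k$-voter
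profile over $m$ candidates, outputs a shortlist of size at most
$m^{1-\varepsilon}$. In particular, no such algorithm finds a winner.
\end{theorem}

We remark that Theorems~\ref{thm:select} and~\ref{thm:voters} do not depend on
the results of~\cite{dt}.

\section{Conclusions and Future Work}\label{sec:concl}

We have shown that clones let us place the minimal retentive sets of a
tournament according to the answers to arbitrary membership questions. As a
result, finding a TEQ winner is $\pspace$-hard, and so no tie-breaking rule
makes TEQ tractable unless $\p=\pspace$. The same assumption rules out
shortlists of size $m^{1-\varepsilon}$.

Our results are asymptotic, and the tournament $H$ is astronomically large. It
would be interesting to replace it with a small one, and to find the least
number of voters for which Theorem~\ref{thm:voters} holds. We also do not know
if shortlists of size $o(m)$ can be found efficiently, or if the search
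problem is hard when \emph{every} subtournament has a unique minimal retentive
set.

\appendix

\section{Material Missing from Sections~\ref{sec:prelim} and~\ref{sec:leaky}}

\begin{proof}[Proof of Proposition~\ref{pro:basic}]
We prove (1) by induction on $|S|$. Suppose that $z$ beats all of $R$, and
pick $r\in R$. Then $z\in D_S(r)$, so $R'=\TEQ(D_S(r))$ is nonempty and
retentive in $D_S(r)$. Since $R'\subseteq R$, the candidate $z$ lies outside
$R'$ and beats all of it. This contradicts the inductive hypothesis for
$D_S(r)$.

For (2), note that $D_S(a)=D_E(a)$ for each $a\in E$. Hence $E$ is retentive
in $S$, and a subset of $E$ is retentive in $S$ if and only if it is retentive
in $E$. Pick $z\in E$. By (1), each retentive set in $S$ contains $z$ or a
candidate that beats $z$, and so it meets $E$. Thus, all minimal retentive
sets of $S$ lie in $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:leaky}]
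A candidate outside $G$ that beats $w$ beats all of $G$. Thus, $D_W(w)\setminus
G$ beats $D_W(w)\cap G$, and (1) follows from Proposition~\ref{pro:basic}(2).

In (2), no member of $W\setminus G$ beats $w$, so $G\setminus\{u\}$ beats
$W\setminus G$. Hence $D_W(x)=D_G(x)$ for each $x\in G\setminus\{u\}$.
Further, $D_G(u)$ is nonempty and beats the rest of $D_W(u)$, so
$\TEQ(D_W(u))=\TEQ(D_G(u))$. Therefore each member of $G$ points to the same
candidates in $W$ as in $G$. Each retentive set in $W$ contains $w$ or a
candidate that beats $w$, and so it meets $G$. Thus, $W$ and $G$ have the same
minimal retentive sets.

We prove (3) by induction on $|W|$. If $D_W(w)\subseteq G$, we apply (2).
Otherwise, $D_W(x)\not\subseteq G$ for every $x\in G\setminus\{u\}$. Suppose
that $u$ belongs to a minimal retentive set $R$ of $W$. As $u$ is beaten in
$W$, it points to some other candidate, so $|R|>1$. Since $R$ is strongly
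connected, some $x\in R$ points to $u$, i.e., $u\in\TEQ(D_W(x))$. By (1), we
have $x\notin G$. Since $x$ does not beat $u$, it beats no member of $G$. Thus
$G\subseteq D_W(x)$, and we have a contradiction with the inductive hypothesis
for $D_W(x)$.
\end{proof}

\section{Material Missing from Section~\ref{sec:select}}

\begin{proof}[Proof of Proposition~\ref{pro:guarded}]
For (1), we follow~\cite{counter}. For each $s$, there is a tournament with
$2^s$ candidates whose transitive sets have size at most $2s+1$~\cite{em}.
Indeed, in a random tournament the expected number of transitive sets of size
$r=2s+2$ is at most $2^{sr}2^{-r(r-1)/2}<1$.

Let the candidates of color $0$ form such a tournament $A$ with $s=15$. The
transitive subsets of $A$ have size at most $31$, so there are at most
$2^{465}$ of them. For each transitive $Z\subseteq A$, including
$Z=\emptyset$, add a candidate of color $1$ that beats $Z$ and loses to
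$A\setminus Z$. This makes the tournament $0$-guarded. Compare the candidates
of color $1$ so that their transitive sets have size at most $2\cdot465+1=931$.
The members of such a set beat at most $931\cdot31<2^{15}$ members of $A$ in
total, so some member of $A$ beats all of them.

For (2), let $Z\subseteq H$ be a transitive set of color $h$. It misses one of
the three copies of $X$, so $Z\subseteq X_t\cup X_{t+1}$ for some $t$. Some
member of $X_t$ of color $1-h$ beats $Z\cap X_t$, and it also beats $X_{t+1}$.

For (3), let $Z\subseteq D_Y(v)$ be a transitive set of color $h$. Then
$Z\cup\{v\}$ is transitive as well. Some member of $Y$ of color $1-h$ beats
$Z\cup\{v\}$, and this candidate belongs to $D_Y(v)$.
\end{proof}

To analyze the join, we need a name for the sets that occur in the recursion.

\begin{definition}
Let $Y\subseteq H$. A set $W\subseteq T$ is an \emph{$(i,h)$-set over $Y$} if
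it consists of all regular members of the copies $G_{i,v}$, $v\in Y$, some of
the signals of these copies, and a subset of $O_i^h$. It is \emph{full} if it
contains the signals of all these copies.
\end{definition}

For $W\subseteq T$ and a regular candidate $w\in W\cap G_{i,v}$, we write
$E_W(w)=D_W(w)\setminus G_{i,v}$. By Proposition~\ref{pro:leaky}(1),
\begin{equation}\label{eq:ext}
\TEQ(D_W(w))=\TEQ(E_W(w))\qquad\text{whenever } E_W(w)\neq\emptyset .
\end{equation}
If $W$ is an $(i,h)$-set over $Y$, then $E_W(w)$ is a strictly smaller
$(i,h)$-set over $D_Y(v)$, and it is full if $W$ is full.

\begin{lemma}\label{lem:guard}
Let $W$ be an $(i,h)$-set over an $h$-guarded set $Y$. If $\TEQ(W)$ contains
no signal, then $\TEQ(W)\subseteq B_i^\circ$. In particular, this inclusion
holds whenever $B_i$ is negative.
\end{lemma}

\begin{proof}
We use induction on $|W|$. Suppose that $\TEQ(W)$ contains no signal, but some
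minimal retentive set $R$ of $W$ meets $O_i^h$. As $Y$ is $h$-guarded, it has
a member of color $1-h$. A regular candidate that lies over this member beats
all of $O_i^h$, so $R\not\subseteq O_i^h$ by Proposition~\ref{pro:basic}(1).
Since $R$ is strongly connected, some $w\in R\setminus O_i^h$ points to some
$o\in O_i^h$.

The candidate $w$ is not a signal, so it is a regular member of $G_{i,v}$ for
some $v\in Y$. As it loses to $o$, it has color $h$. We have $o\in E_W(w)$, so
by~\eqref{eq:ext} the set $\TEQ(E_W(w))$ contains $o$ and is a subset of $R$.
In particular, it contains no signal. But $E_W(w)$ is an $(i,h)$-set over
$D_Y(v)$, which is $h$-guarded by Proposition~\ref{pro:guarded}(3). This
contradicts the inductive hypothesis.

For the last claim, note that $W$ contains a signal $u_{i,v}$ only together
with all of $G_{i,v}$. If $B_i$ is negative, then no such signal is in
$\TEQ(W)$, by Proposition~\ref{pro:leaky}(3).
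\end{proof}

\begin{lemma}\label{lem:signal}
If $B_i$ is positive and $W$ is a nonempty full $(i,h)$-set, then
$\TEQ(W)\not\subseteq B_i^\circ$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. Suppose that $\TEQ(W)\subseteq B_i^\circ$, and pick
$w\in\TEQ(W)$, say $w\in G_{i,v}$. As $W$ is full, $G_{i,v}\subseteq W$. If
$E_W(w)=\emptyset$, then $\TEQ(W)=\TEQ(G_{i,v})$ by
Proposition~\ref{pro:leaky}(2). This set contains the signal $u_{i,v}$, a
contradiction. Otherwise, \eqref{eq:ext} gives
$\TEQ(E_W(w))\subseteq\TEQ(W)\subseteq B_i^\circ$, which contradicts the
inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:closed}]
Let $w\in B_j^\circ$ lie over $v$ and have color $h$. Since $B_j^\circ\subseteq
S$, equation~\eqref{eq:dom} shows that $E_S(w)$ is a $(j,h)$-set over $D_H(v)$.
By Proposition~\ref{pro:guarded}, the set $D_H(v)$ is $h$-guarded, and in
particular nonempty. By~\eqref{eq:ext} and Lemma~\ref{lem:guard}, we have
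$\TEQ(D_S(w))=\TEQ(E_S(w))\subseteq B_j^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:one}]
We say that a member of $B_j^\circ$ has \emph{type} $(t,h)$ if it lies over a
member of $X_t$ and has color $h$. Set
\[
W_{t,h}=O_j^h\cup\bigcup_{v\in X_t}G_{j,v},\qquad M_{t,h}=\TEQ(W_{t,h}).
\]
As $X_t$ is guarded, Lemma~\ref{lem:guard} gives $M_{t,h}\subseteq B_j^\circ$.
By Proposition~\ref{pro:basic}(1), some member of $M_{t,h}$ beats a member of
$O_j^h$. Hence $M_{t,h}$ contains a candidate of type $(t,1-h)$.

Let $w$ have type $(t+1,h)$. By~\eqref{eq:dom}, the set $E_T(w)$ consists of
$W_{t,h}$ and of some members of $B_j$ that lie over $X_{t+1}$. The latter lose
to all of $M_{t,h}$. Therefore each member of $M_{t,h}$ is beaten by the same
candidates, and so points to the same candidates, in $E_T(w)$ as in $W_{t,h}$.
It follows that each minimal retentive set of $W_{t,h}$ is also a minimal
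retentive set of $E_T(w)$. By~\eqref{eq:ext}, $w$ points in $T$ to all of
$M_{t,h}$.

Thus, a retentive set that contains a candidate of type $(t+1,h)$ contains
$M_{t,h}$, and with it a candidate of type $(t,1-h)$. Repeating this step, we
pass through all six types. Hence each retentive subset of $B_j^\circ$
contains the nonempty set $M_{0,0}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:open}]
Let $w\in B_i^\circ$ lie over $v$ and have color $h$. By~\eqref{eq:dom}, the
set $E_T(w)$ is a nonempty full $(i,h)$-set over the $h$-guarded set $D_H(v)$.
If $\TEQ(E_T(w))$ contained no signal, it would be a subset of $B_i^\circ$ by
Lemma~\ref{lem:guard}, contrary to Lemma~\ref{lem:signal}. So it contains a
signal, which belongs to $B_i$. By~\eqref{eq:ext}, $w$ points to this signal.
\end{proof}

\section{Material Missing from Section~\ref{sec:find}}

\begin{proof}[Proof of Proposition~\ref{pro:negate}]
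Let $S=B_1\cup B_2$ be the join of $(G,u)$ and $(G_0,u_0)$. By
Theorem~\ref{thm:select}, the set $\TEQ(S)$ meets $B_1$ if and only if $(G,u)$
is negative. We obtain $G'$ by adding to $S$ three candidates $z$, $p$ and $q$,
where
\begin{itemize}
\item $z$ beats $S$, and $S$ beats $p$;
\item $p$ beats $z$ and $q$;
\item $q$ beats $z$ and $B_1$, and $B_2$ beats $q$.
\end{itemize}
We set $u'=q$. Let us see who points to whom in $G'$.

As $D_{G'}(z)=\{p,q\}$, the candidate $z$ points only to $p$. As
$D_{G'}(p)=S$, the candidate $p$ points exactly to the members of $\TEQ(S)$.
For $w\in B_2$, the candidate $z$ beats the rest of $D_{G'}(w)$, so $w$ points
only to $z$. As $D_{G'}(q)=B_2\cup\{p\}$ and $B_2$ beats $p$, the candidate $q$
points to a member of $B_2$. Finally, let $w\in B_1$. Within $D_{G'}(w)$, the
candidate $z$ is beaten only by $q$, and so it points to $q$ there. By
Proposition~\ref{pro:basic}(1), the set $\TEQ(D_{G'}(w))$ contains $z$ or $q$,
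and hence it contains $q$. Thus, $w$ points to $q$ in $G'$.

By Proposition~\ref{pro:basic}(1), each retentive set in $G'$ contains one of
$z$, $p$ and $q$, and we have seen that $p$ can be reached from each of them.
Hence $\TEQ(G')$ is the set of candidates that can be reached from $p$. If
$\TEQ(S)$ meets $B_1$, this set contains $q$. Otherwise, it is equal to
$\{z,p\}\cup\TEQ(S)$.
\end{proof}

For Theorem~\ref{thm:list} we need one more notion. A \emph{filter} for a
language $\Lambda$ consists of a polynomial $L$ with positive even values and
a polynomial-time algorithm. Given $1^n$ and strings $x_1,\dots,x_{L(n)}$ of
length at most $n$, the algorithm outputs a set $I$ of at most $L(n)/2$
indices. If some $x_i$ is in $\Lambda$, then $x_i\in\Lambda$ must hold for
some $i\in I$.

\begin{lemma}\label{lem:filter}
Suppose that a polynomial-time map sends each string $x$ to an instance that
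is negative if and only if $x\in\Lambda$. Suppose also that, for some
$0<\varepsilon<1$, shortlists of size at most $m^{1-\varepsilon}$ can be
computed in polynomial time for joins of these instances. Then $\Lambda$ has a
filter.
\end{lemma}

\begin{proof}
By decreasing $\varepsilon$, we can assume that $1/\varepsilon$ is an integer.
Let $g$ be a polynomial with positive integer coefficients such that strings
of length at most $n$ are sent to instances with at most $g(n)$ candidates.
Set $L=L(n)=(2|H|g(n))^{1/\varepsilon}$.

Given $x_1,\dots,x_L$, we compute a shortlist for the join of their instances,
and let $I$ consist of the indices of the boxes that it meets. The join has
$m\le L|H|g(n)$ candidates, so
\[
|I|\le m^{1-\varepsilon}\le L^{1-\varepsilon}\,|H|\,g(n)=L/2 .
\]
If some $x_i$ is in $\Lambda$, then by Theorem~\ref{thm:select} all winners
lie in negative boxes. The shortlist contains a winner, and so $I$ contains
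the index of a member of $\Lambda$.
\end{proof}

The next lemma uses two standard arguments. The first goes back to
Selman~\cite{selman}, and the second to Ko~\cite{ko}; see also~\cite{fs}.

\begin{lemma}\label{lem:use}
(1) If $\mathrm{SAT}$ has a filter, then $\p=\np$. (2) Each language that has
a filter belongs to $\p/\mathrm{poly}$.
\end{lemma}

\begin{proof}
For (1), let $\varphi$ be a formula, let $n$ bound the length of all formulas
obtained from it by substituting constants for variables, and let $L=L(n)$. We
maintain a list of at most $L/2$ such formulas, which contains a satisfiable
one if and only if $\varphi$ is satisfiable. Initially, the list consists of
$\varphi$. For each variable in turn, we replace each formula on the list with
its two substitutions, repeat entries to reach length $L$, and apply the
filter. (If the list becomes empty, we reject.) In the end no variables are
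left, and we evaluate the remaining formulas.

For (2), fix $n$, let $L=L(n)$, and let $F$ be a nonempty set of strings of
length $n$ that are not in $\Lambda$. Draw $x_1,\dots,x_L$ from $F$ and $i$
from $\{1,\dots,L\}$, uniformly and independently. Then $i\notin I$ with
probability at least $1/2$. Hence we can fix $i$ and the strings $x_j$, $j\neq
i$, so that $i\notin I$ for at least half of the choices of $x_i\in F$. We
call the fixed data a \emph{test}, and say that it \emph{rejects} $x$ if
setting $x_i=x$ gives $i\notin I$. A test never rejects a member of $\Lambda$,
since that member would be the only one on the list.

Start with the set $F$ of all binary strings of length $n$ outside $\Lambda$,
and repeatedly choose a test and remove from $F$ the strings that it rejects.
After at most $n+1$ rounds, $F$ is empty. A string of length $n$ is in
$\Lambda$ if and only if none of these tests rejects it. The tests form an
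advice string of polynomial length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Suppose that such an algorithm exists. By Theorem~\ref{thm:known}(1) and
Proposition~\ref{pro:negate}, Lemma~\ref{lem:filter} applies to every language
in $\pspace$. By Lemma~\ref{lem:use}, we get $\p=\np$ and
$\pspace\subseteq\p/\mathrm{poly}$. Karp and Lipton~\cite{kl} showed that the
latter inclusion implies $\pspace=\Sigma_2^p$. As $\p=\np$ implies
$\Sigma_2^p=\p$, we conclude that $\p=\pspace$.
\end{proof}

\section{Material Missing from Section~\ref{sec:voters}}

When we write a set inside an order, we list its members in some fixed way;
$\rev{P}$ stands for the set $P$ listed in the opposite way. The \emph{margin}
of $a$ over $b$ is the number of voters who prefer $a$ to $b$ minus the number
of those who prefer $b$ to $a$. If a profile with an even number of voters
induces a tournament, then all its margins are even and nonzero, and so we can
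delete any one voter without changing the tournament. Also, we can always add
two voters with opposite orders.

\begin{proof}[Proof of Proposition~\ref{pro:voters}]
By the remarks above, we can assume that $k$ is large enough for $H$ to be
induced by a $k$-voter profile. Replace each $v\in H$ in the $r$-th order of
this profile with a copy of the $r$-th order of the profile for $G_i$. As
in~\cite{efs}, this gives a $k$-voter profile in which each $G_{i,v}$ is
ranked consecutively, and this profile induces $B_i$.

For each $r=1,\dots,k$, we take two voters who rank each box according to its
$r$-th order. One of them ranks the boxes as $B_1\succ\dots\succ B_L$, and the
other as $B_L\succ\dots\succ B_1$. These $2k$ voters give the right
comparisons inside the boxes, and margin $0$ between different boxes.

There are four \emph{kinds} of candidates, according to their color and to
whether they are signals. For $a\in B_i$ and $b\in B_j$ with $i<j$, the result
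of the comparison depends only on the kind of $a$ and the kind of $b$. Fix an
ordered pair of kinds. Let $P_i$ and $Q_i$ be the sets of members of $B_i$ of
the first and of the second kind, and let $Z$ be the set of all candidates of
other kinds. If the two kinds differ, we add the voters
\begin{align*}
&Q_1\succ P_1\succ Q_2\succ P_2\succ\dots\succ Q_L\succ P_L\succ Z,\\
&\rev{Z}\succ\rev{P_L}\succ\dots\succ\rev{P_1}\succ
\rev{Q_L}\succ\dots\succ\rev{Q_1}.
\end{align*}
If they coincide, we add the voters $P_1\succ\dots\succ P_L\succ Z$ and
$\rev{Z}\succ\rev{P_1}\succ\dots\succ\rev{P_L}$. In both cases, the two voters
agree that $P_i\succ Q_j$ for $i<j$, and they disagree on all other pairs. If
$Q_j$ should beat $P_i$, we reverse both voters. Doing this for all $16$ pairs
of kinds gives $2k+32$ voters who induce the join. We then delete one voter.

Now consider the tournament $G'=S\cup\{z,p,q\}$ from
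Proposition~\ref{pro:negate}. By the first part, $S$ is induced by a profile
with a bounded number of voters. We use each of its orders twice, once with
$z\succ p\succ q$ added at the top, and once with $q\succ p\succ z$ added at
the bottom. All margins that involve $z$, $p$ or $q$ are then $0$. The
remaining comparisons split into seven groups of the form ``$P$ beats $Q$'',
with $P$ and $Q$ disjoint. For each group we add the voters $P\succ Q\succ Z$
and $\rev{Z}\succ\rev{P}\succ\rev{Q}$, where $Z=G'\setminus(P\cup Q)$. Finally,
we delete one voter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:voters}]
By Theorem~\ref{thm:known}(2) and Propositions~\ref{pro:negate}
and~\ref{pro:voters}, there is a polynomial-time map that sends each formula
to an instance that is negative if and only if the formula is satisfiable, and
that is given by a profile with a fixed odd number of voters. By
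Proposition~\ref{pro:voters} again, there is a fixed odd $k$ such that we can
compute a $k$-voter profile for the join of any number of these instances. A
shortlisting algorithm for $k$-voter profiles would therefore give a filter
for $\mathrm{SAT}$, by Lemma~\ref{lem:filter}. By Lemma~\ref{lem:use}(1), this
implies $\p=\np$.
\end{proof}

\end{document}
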